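# The form factors $g-f$ and $g_1-f_1$ of $B_q\to l^+l^-\gamma$ at order $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays $B_q\to l^+l^-\gamma$ involve four form factors, $g,f,g_1,f_1$. At large photon energy the differences $g-f$ and $g_1-f_1$ are power suppressed, and in QCD factorization they have been known only at tree level. We calculate their $O(\alpha_s)$ corrections in closed form, including the three-particle and spectator-mass terms. The results have no endpoint divergence and contain neither photon wave functions nor sum rule parameters. In $g-f$ the correction lowers the emission from a massless spectator by 20–25% and raises that from the $b$ quark by 13–15%. The two effects partly cancel for $B_{d,s}$. For $B_u\to\gamma l\nu$ they add and reduce $g-f$ by about 40–70%.

PACS numbers: 12.38.Bx, 12.39.St, 13.20.He

## 1 Introduction

Rare $B$ decays probe flavour-changing neutral currents only as well as their hadronic matrix elements are known. For $B_q\to l^+l^-\gamma$ these are the $B\to\gamma$ form factors $g,f$ of the vector current and $g_1,f_1$ of the tensor current. Aliev, Özpineci and Savcı [1] obtained $g_1$ and $f_1$ from light-cone sum rules without radiative corrections. The sum rules have since been extended to $O(\alpha_s)$ [2], and still rely on duality and on photon wave functions. Lattice results cover small photon energies [3].

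For photon energy $E\gg\Lambda\equiv\Lambda_{\rm QCD}$, QCD factorization gives a systematic expansion [4]. Its leading term yields $g=f$ and $g_1=f_1$, and for the vector current it is now known to three loops [5]. The differences first appear at the next power. Their tree-level values were found in [6] for the vector current and in [7] for the tensor current. Ref. [8] notes that no factorization formula is available at this power, and recent analyses [9] still use tree-level coefficients. A tree-level spectator-mass term was considered for $B_s\to\gamma\gamma$ in [10].

In this work we calculate both differences through order $\alpha_s$. To our knowledge this has not been done before. The main tool is the identity (9), which reduces the spectator box diagram to a decay constant and a triangle integral. Sect. 2 defines the form factors. Sect. 3 contains the calculation and ends with the result, eqs. (24)–(27). Sect. 4 gives numerical values and a comparison with [1].

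## 2 Effective Hamiltonian

As in [1], we start from the quark-level amplitude

$$
{\cal M}=\frac{\alpha G_F}{\sqrt2\pi}V_{tb}V_{tq}^*\Big[\bar q\gamma_\mu P_Lb\;\bar l\gamma^\mu(C_9^{eff}+C_{10}\gamma_5)l-\frac{2C_7m_b}{p^2}\,\bar q\,i\sigma_{\mu\nu}p^\nu P_Rb\;\bar l\gamma^\mu l\Big].\tag{1}
$$

The photon momentum is $k=En$ and the lepton pair carries $p=m_Bv-k$. We put $\bar n=2v-n$, $\hat s=p^2/m_B^2$ and $y=1-\hat s$. For any fraction $x$, $\bar x=1-x$. Slashes are omitted inside Dirac strings, and scalar products are written with a dot.

The form factors of [1] combine into those for left- and right-handed photons,

$$
V_{L,R}=\frac{g\pm f}{2m_B},\qquad T_{L,R}=\frac{g_1\pm f_1}{2m_B^2}.
$$

We choose overall signs so that $V_L$ and $T_L$ have the sign of the spectator charge $Q_q$. For $B_u$, $V_R$ is the function $\Delta\xi$ of [6,8].

Let $\varepsilon$ be the conjugated polarization vector of the right-handed photon, transverse to $n$ and $\bar n$, and let $\eta=\varepsilon^*$. Then $\varepsilon\cdot\eta=-1$ and $k\varepsilon P_R=k\eta P_L=0$. With $\Gamma_V=\eta P_L$ and $\Gamma_T=\eta vP_R$,

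$$
\langle\gamma|\bar q\Gamma_Vb|B\rangle=ieE\,V_R,\qquad
\langle\gamma|\bar q\Gamma_Tb|B\rangle=ieE\,T_R/\hat s .\tag{2}
$$

The second relation uses $\eta pP_R=\hat s\,m_B\Gamma_T$, and it contains the known constraint $g_1(0)=f_1(0)$. Both vertices obey $k\Gamma=0$.

The $B$-meson distribution amplitudes [11,12] are defined, in the gauge $n\cdot A=0$ and with $D=\partial-ig_sA$, by

$$
\begin{aligned}
\langle0|\bar q(zn)\{n,\bar n\}P_Lh_v(0)|B\rangle&=N\int d\omega\,e^{-i\omega z}\{\phi_+,\phi_-\},\\
\langle0|\bar q(z_1n)\,g_s\varepsilon\!\cdot\!A(z_2n)\,\Gamma_Vh_v(0)|B\rangle&=N\int d\omega_1d\omega_2\,e^{-i(\omega_1z_1+\omega_2z_2)}\frac{\phi_3}{\omega_2}.
\end{aligned}\tag{3}
$$

Here $N=-iFm_B/2$, and $F$ is the static decay constant. The leading-power result [4,7] is $V_L=(Q_qf_Bm_B/2E)\int d\omega\,\phi_+R/\omega$, where, with $a=\alpha_sC_F/4\pi$,

$$
R=1+a\Big[\ln^2\frac{2E\omega}{\mu^2}-2\ln^2\frac{2E}{\mu}+5\ln\frac{2E}{\mu}-3\ln\frac{m_b}{\mu}-\frac{3-2y}{\bar y}\ln y-2{\rm Li}_2(\bar y)-\frac{\pi^2}{4}-5\Big].\tag{4}
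$$

## 3 One-loop calculation of $V_R$ and $T_R$

### 3.1 Power counting

We use the standard separation into hard, hard-collinear, soft and collinear modes [13], with $m_q\sim\Lambda$. A contribution is labelled by three light-cone twists:

- $t_J$, of the hard-collinear fields at the weak vertex;
- $t_s$, of the light soft fields, with $m_q$ counting as one unit;
- $t_\gamma$, of the collinear fields that form the photon.

A large quark component, a transverse gauge field and a transverse derivative each have twist one. Relative to the leading power, the contribution is of order $(\Lambda/E)^{(t_J+t_s+t_\gamma-3)/2}$. Corrections to $h_v$ cost a further full power.

The photon must have $J_z=+1$. Since the $B$ meson has spin zero, the light soft fields supply at most $+1/2$. This excludes three cases.

1. For $t_J=1$ the left-handed quark has $J_z=-1/2$, so the total cannot reach $+1$.
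2. For $(t_J,t_s,t_\gamma)=(2,1,1)$, chirality conservation fixes the soft $J_z$ to be $-1/2$, while $t_J=2$ supplies at most $+1/2$.
3. The case $(2,1,2)$ needs the twist-two photon wave function. It is chirally odd, and perturbative gluons conserve chirality.

At relative order $\Lambda/E$ there remain $(2,2,1)$, which involves $\phi_-$, $\phi_3$ and $m_q\phi_+$, and $(3,1,1)$, which involves $\phi_+$. There are also local operators, with the photon emitted at the hard scale. The photon is pointlike in all of these. It therefore suffices to compute $b\bar q\to\gamma$ and $b\bar qg\to\gamma$ with an on-shell $b$ quark at rest.

### 3.2 Notation and tree level

In the chiral basis a slashed vector $P$ acts on left- and right-handed spinors as

$$
P_{(L)}=\begin{pmatrix}\bar n\cdot P&-\sqrt2\,\varepsilon\cdot P\\-\sqrt2\,\eta\cdot P&n\cdot P\end{pmatrix},\qquad P_{(R)}={\rm adj}\,P_{(L)} .\tag{5}
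$$

In terms of matrix units, $v_{(L)}=1$, $\varepsilon_{(L)}=\sqrt2E_{21}$ and $\eta_{(L)}=\sqrt2E_{12}$. The heavy spinor $u=(\xi,\xi)$ has equal chiral components. The antiquark has spinor $\bar v$ and momentum $l$, with $\omega=n\cdot l$, and we write $\bar vP_R=(\psi_1,\psi_2)$. The structures that occur are

$$
O_+=\bar vnP_Lu=2\psi_1\xi_1,\qquad O_-=\bar v\bar nP_Lu=2\psi_2\xi_2,\qquad O'=\bar vnP_Ru .
$$

Their hadronic matrix elements are $N\phi_+$, $N\phi_-$ and $-N\phi_+$.

Suppose $Y$ maps into left-handed spinors, with blocks $Y_L$ and $Y_R$ acting on the two chiralities. In four dimensions

$$
\gamma^\alpha Y\gamma_\alpha u=(2\,{\rm tr}\,Y_L-2\,{\rm adj}\,Y_R)\,\xi ,\tag{6}
$$

and the same holds with $L\leftrightarrow R$. All numerators below follow from (5) and (6).

We work in Feynman gauge with anticommuting $\gamma_5$, and set $m_b=1$, $2E=y$ inside loops. With $S(P)=1/(P-m)$, a gluon adds the factor $a\int d^d\ell/(i\pi^{d/2}\ell^2)\,\gamma^\alpha\cdots\gamma_\alpha$. Define

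$$
U=\frac{2}{4-d}+\ln\frac{\mu^2}{m_b^2},\qquad c=2\int dx\,dz\,(U-\ln\Delta),
$$

where $\Delta$ is the Feynman denominator. A triangle equals $-\int dx\,dz\,W/\Delta$, with $W$ the shifted numerator at $\ell=0$, plus an ultraviolet term. That term is $c-2$, $4c-4$ or $0$ times the vertex, for a vector, scalar or tensor vertex respectively. We also need

$$
I_0=-\frac{\ln y}{\bar y},\qquad I_1=\frac{1-yI_0}{\bar y},\qquad \Phi=\frac{\pi^2}{6}-{\rm Li}_2(\bar y),\tag{7}
$$

where $I_j=\int_0^1d\rho\,\rho^j/D$ and $D=\rho+y\bar\rho$.

We write the partonic amplitude as

$$
-e\Big(\frac{Q_q}{2E}{\cal A}_q+\frac{Q_b}{m_b}{\cal A}_b\Big).\tag{8}
$$

By (5), $\varepsilon(P+k)\Gamma=(n\cdot P)\,\Gamma_-$, where $\Gamma_-=\bar nP_L$ for the vector current and $\Gamma_-=\bar nvP_R$ for the tensor current. Since $2E\,n\cdot P=(P+k)^2-P^2$, it follows for every $P$ that

$$
2E\,\varepsilon S(P+k)\Gamma=\Big[1-\frac{P^2-m_q^2}{(P+k)^2-m_q^2}\Big]\Gamma_-+\frac{2Em_q\,\varepsilon\Gamma}{(P+k)^2-m_q^2}.\tag{9}
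$$

Setting $P=-l$ gives the tree amplitude ${\cal A}_q=O_-+m_qO'/\omega$.

On the heavy line, $S(v-k)\varepsilon u$ is left-handed and equals $\varepsilon_{(L)}\xi$. Hence ${\cal A}_b=O_+$ for the vector current and ${\cal A}_b=0$ for the tensor current.

### 3.3 Emission from a massless spectator

Let $r=k-l$, $s=2E\omega$ and $U_s=U-\ln(s/m_b^2)$.

*Self-energy and photon vertex.* The self-energy insertion, with the mass term kept for Sect. 3.5, is

$$
\Sigma=-(U_s+1)\,r+(4U_s+6)\,m_q .\tag{10}
$$

The photon vertex has $\Delta=zws$ and $W=2(\bar zk-wl)\varepsilon(zk+wl)$, where $w$ is the Feynman parameter of the gluon. To leading order in $l$ it equals

$$
(U_s+1)\,\varepsilon+\frac{l\varepsilon k}{s}+\beta\,k\varepsilon l .\tag{11}
$$

The coefficient $\beta$ is infrared sensitive. We regulate it with a gluon mass and will not need its value.

For $m_q=0$ the first term of (11) cancels (10), and the last is removed by $k\varepsilon P_R=0$. Using $kS(r)\Gamma=\Gamma$, the two graphs add up to

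$$
\delta{\cal A}_q=a\,\bar v\,l\varepsilon\Gamma u/\omega .\tag{12}
$$

This vanishes for a free massless antiquark, but it contributes in Sects. 3.4 and 3.5.

*Weak vertex.* Give the heavy line the parameter $x$ and the light line the parameter $z$, and put $\sigma=x+yz$. Then $\Delta=x\sigma+z\bar zs$. The shifted light and heavy momenta are $\bar zk-xv$ and $\bar xv-zk$.

Write $\langle h\rangle=\int dx\,dz\,h/\Delta$ and $L=\ln(m_b/\omega)$. For small $\omega$ one may replace $\sigma/\Delta$ by $1/(x+\bar z\omega)$, which gives

$$
\langle x\rangle=I_0,\quad\langle x\sigma\rangle=\tfrac12,\quad\langle\sigma\rangle=L,\quad\langle\sigma^2\rangle=\tfrac12(1+yL),\quad c=U+3-yI_0 .\tag{13}
$$

The numerators are $-2x(1-\sigma)\Gamma_V$ and $-2x\Gamma_T$. The graph thus multiplies the tree amplitude by $a\Lambda_{V,T}$, with

$$
\Lambda_V=U+(2-y)I_0,\qquad\Lambda_T=2I_0 .\tag{14}
$$

*Box.* The box is ultraviolet finite. With a gluon mass as infrared regulator, the four-dimensional identity (9) may be used under the integral. For $P=\ell-l$ it gives

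$$
2E\,S(P)\varepsilon S(P+k)\Gamma=S(P)\Gamma_--\frac{P\,\Gamma_-}{(P+k)^2}.\tag{15}
$$

Each term is a triangle. We continue both to $d$ dimensions with the same vertex $\Gamma_-$.

The first term of (15), together with the tree graph and the external-leg factors, is the one-loop matrix element of the local QCD current $\bar q\Gamma_-b$. It carries all the infrared singularities.

The $\gamma^0$ current defines $f_B$. Relative to it, the bare spatial vector, scalar and tensor currents have the matching factors $1-2a$, $1+a(3U+4)$ and $1-a(U+2)$ [14]. We decompose $\bar n=v+(\bar n-n)/2$ and $\bar nv=1+[\bar n,v]/2$. In both cases the two pieces correspond to $(O_-\pm O_+)/2$. With $F$ replaced by $f_B$ in $N$, the first term becomes

$$
V:\ O_-+a(O_+-O_-),\qquad T:\ O_-+a\big[(2U+3)O_++(U+1)O_-\big].\tag{16}
$$

The second term of (15) has the denominators of the weak vertex and is infrared finite. Its light-line numerator is $-\ell+xv+zk$. Eq. (6) gives

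$$
W_V=2\sigma^2O_++2\sigma O_-,\qquad W_T=-2x\sigma O_++2\bar x\sigma O_- .
$$

By (13), it contributes $a$ times

$$
\begin{aligned}
V:&\ -(1+yL)O_+-(U+1-yI_0+2L)O_-,\\
T:&\ -2(U+2-yI_0)(O_++O_-)+O_++(1-2L)O_- .
\end{aligned}\tag{17}
$$

Adding (14), (16) and (17), we find

$$
\begin{aligned}
{\cal A}_q^V&=O_-+a\big[(2I_0-2-2L)O_--yL\,O_+\big],\\
{\cal A}_q^T&=O_-+a\big[(-U-2+2(1+y)I_0-2L)O_-+2yI_0\,O_+\big].
\end{aligned}\tag{18}
$$

Renormalizing the tensor current at the scale $\nu$ replaces $-U$ by $\ln(m_b^2/\nu^2)$.

### 3.4 The three-particle term

We use background Feynman gauge. Take an antiquark $\psi=(\psi_1,0)$ with momentum $l_1=\omega_1\bar n/2$, and a soft gluon $A\propto\eta$ with momentum $l_2=\omega_2\bar n/2$. Let $\omega=\omega_1+\omega_2$. The Dirac equation generates a component $\psi_2$ with momentum $l=l_1+l_2$, for which

$$
O_-=-\frac{2g_s\,\varepsilon\cdot A}{\omega}\,\psi\Gamma u .\tag{19}
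$$

The graphs acting on $\psi_2$ are those of Sect. 3.3. They reproduce the $O_-$ terms of (18), and in addition (12) now gives $-aO_-$.

Next consider the graphs acting on $\psi_1$. In any soft field the tree amplitude is $\psi_2\xi_2$ times the $11$ element of the quark propagator. That element is $1/(2E)$ up to power corrections, so soft loops only build the matrix element of the local current. Most hard-collinear graphs vanish:

- If the photon vertex is adjacent to $\psi$, then $\psi\varepsilon=0$.
- A gluon from the heavy quark couples through $\bar n^\alpha$, because its other components raise $t_J$. The background does not rotate this direction, and $\psi\bar n=0$.
- If the soft gluon is attached between the loop (11) and the weak vertex, then (11) annihilates $\psi$.
- Closed quark loops vanish by Furry's theorem.

What remains is the photon vertex correction with the soft gluon attached inside the loop. These graphs are finite in four dimensions.

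By (6), the enclosed quark line enters only through $-2$ times the $22$ element of its block $Y_R$. The field strengths of the photon and of the soft gluon both annihilate $P_R$. As in any self-dual field [15], this element is therefore $\bar n\cdot P$ times a *scalar* propagator. Its vertices are $-2Q_q\,\varepsilon\cdot P$, $-2g_sA\cdot P$ and the seagull $-2Q_qg_s\,\varepsilon\cdot A$.

The magnetic coupling of the loop gluon to the background does not contribute, because $\psi l_2=0$ and $l_2S(r)\Gamma=0$. Averaging over the transverse loop momentum gives

$$
\delta{\cal A}_q=4a\,g_s\varepsilon\!\cdot\!A\;\psi\Gamma u\,\Big[\Big(1-\frac{C_A}{2C_F}\Big)(K_1+K_2-K_3)-\frac{C_A}{2C_F}K_4\Big].
$$

Here $K_i=-\int\bar n\cdot P/\Delta$, integrated over the Feynman parameters. In $K_1$ the soft gluon is attached between $\psi$ and the photon, and in $K_2$ beyond the photon. $K_3$ is the seagull graph, and in $K_4$ the soft gluon is attached to the loop gluon. With $\lambda_1=\ln(\omega/\omega_1)/\omega_2$ and $\lambda_2=\ln(\omega/\omega_2)/\omega_1$,

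$$
\begin{aligned}
K_1&=\int\frac{d^3x}{x_0\omega+x_1\omega_2}=\frac{\lambda_2}{2},&
K_2&=\frac12\int_0^1\frac{dt\,dt'}{t\omega_1+t'\omega_2}=\frac{\lambda_1+\lambda_2}{2},\\
K_3&=\int\frac{d^2x}{x_0\omega+x_1\omega_2}=\lambda_2,&
K_4&=\int\frac{d^3x}{x_0\omega_1+x_1\omega}=\frac{\lambda_1}{2}.
\end{aligned}
$$

The $x$ integrals run over the unit simplex. Including the term $-aO_-$, the three-particle kernel for either current is

$$
a\big[(C_A/C_F-1)\,\omega\lambda_1-1\big]O_- .
$$

By (3) and (19), its matrix element is $2aN\kappa$, where

$$
\kappa=\kappa_1-\Big(\frac{C_A}{C_F}-1\Big)\kappa_2,\qquad
\{\kappa_1,\kappa_2\}=\int d\omega_1d\omega_2\,\frac{\phi_3}{\omega_2}\Big\{\frac1\omega,\ \lambda_1\Big\}.\tag{20}
$$

### 3.5 The spectator mass

The tree term $m_qO'/\omega$ has the same spin structure as the leading-power amplitude of the current $\Gamma'=\eta P_R$. By parity, the one-loop coefficient of that amplitude is $R$ of eq. (4). We therefore need only the differences between the two amplitudes, graph by graph.

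*Box.* The last term of (9) obeys $k\varepsilon\Gamma=0$. It reaches order $m_q/\omega$ only for a soft gluon, and there it coincides with the leading-power box. The difference is zero.

*Photon vertex.* The first and last terms of (11) act identically in the two amplitudes. The middle term gives (12). With $\bar vl=-m_q\bar v$, this is $a$ times the tree term, so the difference is $1$.

*Self-energy.* Eq. (10) multiplies the mass part of the propagator by $2U_s+4$, and its momentum part by $-(U_s+1)$. The difference is $3U_s+5$. In terms of the $\overline{\rm MS}$ mass it becomes $5-3\ln(s/\mu^2)$.

*Weak vertex.* A mass insertion outside the loop gives (14). An insertion inside the loop gives $-2y\langle1\rangle$ for the vector current and $-2y\langle\bar x\rangle$ for the tensor current. The leading-power graph is $\Lambda'=c-2-2\langle\bar x(y\bar z-x)\rangle$. Since $\bar x(y\bar z-x)=y-yx-\sigma+x\sigma$, the integral $\langle1\rangle$ cancels:

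$$
\Lambda_V-2y\langle1\rangle-\Lambda'=-2\ln\frac{2E}{\omega}.
$$

The tensor result exceeds this by $\Lambda_T-\Lambda_V+2yI_0=-U+3yI_0$.

Altogether, the coefficient of $m_q(\mu)O'/\omega$ is $R+a\,r_{V,T}$, with

$$
r_V=6-3\ln\frac{2E\omega}{\mu^2}-2\ln\frac{2E}{\omega},\qquad r_T=r_V+\ln\frac{m_b^2}{\nu^2}+3yI_0 .\tag{21}
$$

### 3.6 Emission from the $b$ quark

These graphs have only hard and soft regions, so we set $l=0$ and regulate dimensionally. Let $p'=v-k$. Give the heavy lines with momenta $\ell+v$ and $\ell+p'$ the parameters $x=\rho\bar t$ and $z=\rho t$. Then $\Delta=\rho X$, with $X=\rho+yt\bar\rho$. Integrating first over $t$ gives

$$
\int d\rho\,dt\,\Big\{\frac1X,\ \frac{\bar\rho}{X},\ \frac{\rho\bar\rho}{X},\ \frac{\rho\bar\rho}{X^2},\ \frac{y\bar\rho}{X^2}\Big\}
=\Big\{\frac\Phi y,\ I_0,\ \frac{I_1}{2},\ I_0-I_1,\ -\frac U2-I_0\Big\}.\tag{22}
$$

The last integral is infrared divergent and is taken in $d$ dimensions.

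The shifted heavy line is $M=(\bar\rho v-\bar zk+1)\,\varepsilon\,(\bar\rho v+zk+1)$. Its four chiral blocks are $\varepsilon_{(L)}$ times

$$
L\to L:\ -y,\qquad R\to R:\ 0,\qquad L\to R:\ 2\rho-\Delta,\qquad R\to L:\ \Delta-2\rho-y\bar\rho .
$$

*Photon vertex and self-energy.* The vertex has $W=\gamma^\alpha M\gamma_\alpha$ and $c=U+3-2\Phi/y+(2-y)I_0$. It multiplies the left- and right-handed components of $\varepsilon u$ by $av_L$ and $av_R$, where

$$
v_L=U+2\Phi/y-(2+y)I_0,\qquad v_R=v_L+2yI_0 .
$$

With $m_b$ the pole mass, the self-energy insertion is

$$
-(p'-1)(U+2-2yI_0+yI_1)-y(2I_0+I_1).
$$

Together these graphs add $a\,\varepsilon_{(L)}\xi$ times $2\Phi/y-1-2\bar yI_0$ to the left-handed component of $S(p')\varepsilon u$. To the right-handed component they add $a\,\varepsilon_{(L)}\xi$ times $I_1$.

*Weak vertex.* The Feynman measure is $\bar\rho\,d\rho$, with $\Delta=\rho D$ and $c=U+3-2yI_0+yI_1$. The numerators are $-2\rho\bar\rho\bar y\,O_+$ for the vector current and $-2\rho\,O_+$ for the tensor current.

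*Box.* It equals $\int dx\,dz\,\bar\rho\,[W_0/\Delta^2-W_2/(2\Delta)]$. Here $W_0=\bar v\gamma^\alpha(zk-\rho v)\Gamma M\gamma_\alpha u$, and $W_2$ is the sum of the three contractions of two loop momenta. Eq. (6) gives

$$
\begin{aligned}
W_0^V&=2\rho\big[yO_++(\Delta-(2-y)\rho)O_-\big],&W_2^V&=-4(\rho+y\bar z)O_+-8\bar\rho\,O_-,\\
W_0^T&=-2\rho(2\rho-\Delta)(O_++O_-),&W_2^T&=(12\rho-4)O_++(12\rho-8)O_- .
\end{aligned}
$$

The only divergence multiplies the eikonal structure $2\rho yO_+$, whose coefficient does not depend on $d$. Four-dimensional algebra is therefore sufficient.

Using (22) and $yI_0+\bar yI_1=1$, the coefficients of $aO_\pm$ in ${\cal A}_b$ are:

| Graph | $V$, $O_+$ | $V$, $O_-$ | $T$, $O_+$ | $T$, $O_-$ |
|---|---|---|---|---|
| photon vertex, self-energy | $2\Phi/y-1-2\bar yI_0$ | $0$ | $I_1$ | $0$ |
| weak vertex | $U+2\bar yI_0-(2-y)I_1$ | $0$ | $2(I_0-I_1)$ | $0$ |
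| box | $-U+2\Phi/y-1-2(2-y)I_0$ | $2+I_1$ | $-2(I_0-I_1)$ | $2I_1$ |

The external-leg factor $1-a(3U/2+2)$ is the one that converts $F$ into $f_B$. No coefficient depends on $\omega$, so $O_+$ and $O_-$ are local and have equal matrix elements. The one-loop coefficients of $f_B$ are then the sums

$$
b_V=\frac{4\Phi}{y}-1-(4-3y)I_0,\qquad b_T=3I_1 .\tag{23}
$$

### 3.7 Result

Define $L_\pm=\int d\omega\,\phi_\pm(\omega)\ln(m_b/\omega)$. Combining (2), (8), (18), (20), (21) and (23), we obtain

$$
\boxed{\ \frac{g-f}{2m_B}=\frac{f_Bm_B}{2E}\Big[\frac{Q_q}{2E}\,H_V+\frac{Q_b}{m_b}\,(1+a\,b_V)\Big]\ }\tag{24}
$$

$$
\boxed{\ \frac{g_1-f_1}{2m_B^2}=\hat s\,\frac{f_Bm_B}{2E}\Big[\frac{Q_q}{2E}\,H_T+\frac{Q_b}{m_b}\,a\,b_T\Big]\ }\tag{25}
$$

where

$$
H_V=1+a\big[2I_0-2-2L_--yL_++2\kappa\big]-m_q\int\frac{d\omega}{\omega}\phi_+\,(R+a\,r_V),\tag{26}
$$

$$
H_T=1+a\Big[\ln\frac{m_b^2}{\nu^2}+2(1+2y)I_0-2-2L_-+2\kappa\Big]-m_q\int\frac{d\omega}{\omega}\phi_+\,(R+a\,r_T).\tag{27}
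$$

The omitted terms are of relative order $\alpha_s^2$ and $\Lambda/E$. For $a=m_q=0$ the formulas reduce to those of [6,7].

All integrals converge at small momenta, since $\phi_+\sim\omega$, $\phi_-\sim1$ and $\phi_3\sim\omega_1\omega_2^2$ [12]. At large momenta the distribution amplitudes have $O(\alpha_s)$ tails, so $L_\pm$ and $\kappa$ are understood with a cutoff between $\Lambda$ and $2E$, as in [16]. Moving the cutoff changes the result only at $O(\alpha_s^2)$. We make no claim about factorization beyond one loop.

The calculation passes three checks.

1. The only ultraviolet poles left are those of the tensor current and of $m_q$. The infrared poles are those of the matrix elements (3).
2. For $y\to0$ the spin-flip structure $O_+$ drops out of (18), as heavy-quark spin symmetry requires. After the local matching factors are removed, both currents give the same function $1-2a\ln(2E/\omega)$.
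3. For $y\to0$ the $O_+$ columns of the table sum to $0$ and $1$. These values follow independently from the magnetic moment $1+2a$ of the $b$ quark and from reparametrization invariance of the heavy-to-light currents.

For massless leptons, the part of the width in which a right-handed photon is emitted from the quarks of (1) is

$$
\frac{d\Gamma_R}{d\hat s}=\frac{\alpha^3G_F^2m_B^5}{384\pi^4}|V_{tb}V_{tq}^*|^2\,\hat s(1-\hat s)^3\Big\{\Big|C_9^{eff}V_R+2C_7\frac{m_b}{m_B}\frac{T_R}{\hat s}\Big|^2+|C_{10}V_R|^2\Big\}.\tag{28}
$$

By (25), this has no photon pole at $\hat s=0$.

## 4 Numerical Analysis

We first eliminate $\phi_-$. In position space the light-quark equation of motion [12], with the mass term included, reads

$$
\frac{d}{dz}\big(z\tilde\phi_-\big)=(1-im_qz)\tilde\phi_++2z^2\int_0^1dt\,t\,\tilde\phi_3(z,tz).
$$

Dividing by $z$ and integrating from $0$ to $-i\infty$ gives

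$$
L_-=L_++1-m_q/\lambda_B+2\kappa_1-2\kappa_2,\qquad \lambda_B^{-1}=\int d\omega\,\phi_+/\omega .
$$

For three colours, $\phi_3$ then enters (26) and (27) only through $a(\tfrac32\kappa_2-2\kappa_1)$.

For illustration we take the exponential model [11,12],

$$
\phi_+=\frac{\omega}{\lambda_B^2}e^{-\omega/\lambda_B},\qquad\phi_3=\frac{\lambda_E^2-\lambda_H^2}{6\lambda_B^5}\,\omega_1\omega_2^2\,e^{-(\omega_1+\omega_2)/\lambda_B}.
$$

It gives $L_+=\ln(m_b/\lambda_B)-1+\gamma_E$ and $\tfrac32\kappa_2-2\kappa_1=(\lambda_E^2-\lambda_H^2)/(72\lambda_B^2)$. The latter is below $0.01$ for $|\lambda_E^2-\lambda_H^2|\le0.1$ GeV$^2$, and we drop it.

Our inputs are:

- $\mu=2$ GeV, $\alpha_s=0.30$ and $\nu=m_b=4.8$ GeV;
- $\lambda_B=0.45$ GeV, $m_s=93$ MeV and $m_{u,d}=0$;
- $f_B=190$ MeV and $m_B=5.279$ GeV;
- $f_{B_s}=230$ MeV and $m_{B_s}=5.367$ GeV.

Substituting these into (24)–(27) gives the values below. Each entry shows the tree-level value followed by the value through $O(\alpha_s)$.

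| | $\hat s=0$ | $\hat s=0.2$ | $\hat s=0.4$ |
|---|---|---|---|
| $H_V$ for $m_q=0$ | 1 → 0.75 | 1 → 0.77 | 1 → 0.79 |
| $1+ab_V$ | 1 → 1.15 | 1 → 1.14 | 1 → 1.13 |
| $-10^2\,V_R$, $B_d$ | 2.52 → 2.41 | 3.52 → 3.32 | 5.53 → 5.13 |
| $-10^2\,V_R$, $B_s$ | 2.73 → 2.63 | 3.77 → 3.54 | 5.81 → 5.31 |
| $-10^2\,T_R/\hat s$, $B_d$ | 1.20 → 1.19 | 1.87 → 1.83 | 3.33 → 3.21 |
| $-10^2\,T_R/\hat s$, $B_s$ | 1.13 → 1.12 | 1.77 → 1.70 | 3.15 → 2.92 |
| $10^2\,V_R$, $B_u$ | 1.08 → 0.29 | 2.10 → 1.01 | 4.47 → 2.80 |

For the neutral mesons $Q_q=Q_b$, and the net correction stays below 10%. For $B_u$ the charges have opposite signs. The tree terms then partly cancel while the corrections add, so the tree-level $\Delta\xi$ used for $B\to\gamma l\nu$ is reduced by 37–73% in this range.

The dependence on $\lambda_B$ is weak for the neutral mesons. Varying $\lambda_B$ from 0.3 to 0.6 GeV changes the leading-power form factors by about a factor of two. It moves $V_R(0)$ by at most 2% for $B_d$ and by less than 10% for $B_s$.

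The dipole fits of [1] give $|T_R|=0.055$ at $\hat s=0$, where (2) requires zero. At $\hat s=0.2$ they give $0.072$, whereas (25) gives $0.0037$ for $B_d$. The large splitting of $g_1$ and $f_1$ in those fits is thus incompatible with the large-energy limit of QCD.

Our result has two limitations. First, corrections of relative order $\Lambda/E$ have not been calculated and may be sizeable at the physical $b$ mass, so the table is not a full error analysis. Second, the total branching ratios are dominated by $V_L$ and $T_L$, which we have not improved, and they also receive contributions from operators omitted in (1).

In conclusion, two of the four $B\to\gamma$ form factors, $g-f$ and $g_1-f_1$, are now known at their leading nonvanishing power through order $\alpha_s$. For a massless spectator they are fixed by $f_B$, with the meson's structure entering only in the radiative correction. Eqs. (24) and (25) can therefore serve as large-recoil constraints on sum rule and lattice determinations.

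## References

[1] T. M. Aliev, A. Özpineci and M. Savcı, hep-ph/9611393.

[2] T. Janowski, B. Pullin and R. Zwicky, arXiv:2106.13616.

[3] R. Frezzotti et al., arXiv:2402.03262.

[4] G. P. Korchemsky, D. Pirjol and T.-M. Yan, hep-ph/9911427; S. Descotes-Genon and C. T. Sachrajda, hep-ph/0209216; E. Lunghi, D. Pirjol and D. Wyler, hep-ph/0210091; S. W. Bosch, R. J. Hill, B. O. Lange and M. Neubert, hep-ph/0301123.

[5] Y.-K. Huang, Y. Ji, B.-X. Shi, X. Wang, Y.-M. Wang and Y.-X. Wei, arXiv:2611.18202.

[6] M. Beneke and J. Rohrwild, arXiv:1110.3228.

[7] M. Beneke, C. Bobeth and Y.-M. Wang, arXiv:2008.12494.

[8] M. Beneke, V. M. Braun, Y. Ji and Y.-B. Wei, arXiv:1804.04962.

[9] B.-Y. Cui, Y.-L. Shen, C. Wang and Y.-B. Wei, arXiv:2308.16436; A. Bharucha, D. van Dyk and E. Velásquez, arXiv:2602.08623.

[10] Y.-L. Shen, Y.-M. Wang and Y.-B. Wei, arXiv:2009.02723.

[11] A. G. Grozin and M. Neubert, hep-ph/9607366.

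[12] H. Kawamura, J. Kodaira, C.-F. Qiao and K. Tanaka, hep-ph/0109181; V. M. Braun, Y. Ji and A. N. Manashov, arXiv:1703.02446.

[13] M. Beneke and T. Feldmann, hep-ph/0311335; T. Becher, R. J. Hill and M. Neubert, hep-ph/0503263.

[14] D. J. Broadhurst and A. G. Grozin, hep-ph/9410240.

[15] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[16] S. J. Lee and M. Neubert, hep-ph/0509350.
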